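\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\G}{{\cal G}}
\newcommand{\J}{{\cal J}}
\newcommand{\F}{{\cal F}}
\newcommand{\W}{{\cal W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\newcommand{\br}[3]{[#1\,{}_{#2}\,#3]}

\begin{document}

\begin{center}
{\Large\bf A short derivation of the explicit twisted\\[1mm]
Wakimoto realizations of affine Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
We give a short, self-contained proof of the formula of Feh\'er and Pusztai
for the twisted Wakimoto currents, for every finite order automorphism of a
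complex simple Lie algebra and every compatible integral gradation. The
untwisted realization is proved along the way. Written as normal ordered
products of invariant currents and matrix elements, the Wakimoto currents
visibly have the right brackets with the currents of negative grade. One trace
settles grade zero, and the Jacobi identity forces all remaining brackets.
\end{abstract}

\section{Introduction}

Wakimoto's free field realization of $\widehat{sl}_2$ \cite{Waki} was
generalized by Feigin and Frenkel \cite{FF} to any untwisted affine Lie algebra
and any parabolic subalgebra. A closed formula for all the currents is due to
de Boer and Feh\'er \cite{dBF1,dBF}; see also \cite{PRY} for the Borel case.
Szczesny \cite{Sz} obtained realizations of the twisted algebras by twisting
the free fields with a diagram automorphism. Feh\'er and Pusztai \cite{FP}
then found the twisted currents explicitly for all automorphisms of finite
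order. Their main result, Proposition 3 of \cite{FP}, is Proposition 3 below.

The difficulty of this result lies in the untwisted commutation relations,
which are quoted in \cite{FP} from \cite{dBF}. Two currents have double
contractions, and one must show that these cancel against the derivative terms.
In \cite{FF,Frenkel} the existence of suitable derivative terms is established
by Lie algebra cohomology. The closed formula is verified in \cite{dBF} by a
calculation of the operator products, described in \cite{dBF1} as rather long.
More recently, the parabolic homomorphism has been constructed from chiral
differential operators on the group \cite{DL}, and the Borel case has been
recovered from factorization algebras \cite{Yano}.

Our aim is to prove the result of \cite{FP} from the general rules of vertex
algebras alone, without computing the bracket of two general currents. There
are three steps. The quantum correction of \cite{dBF} disappears if one moves a
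pair of parentheses in a normal ordered product. In the resulting form, the
bracket with a current of negative grade follows from the Leibniz rule.
Finally, by induction, the error in any other bracket commutes with the
currents of negative grade, and no non-zero field of positive degree does so.
The only double contraction that has to be evaluated is that of two bilinear
fields. It gives the shift of the level.

Several ingredients have known sources. The factorized form (\ref{fact}) is a
normal ordered version of the classical current of \cite{dBF}, and it is
modelled on the relation between left and right currents on a group
\cite{GMS,AG}. Lemma 2 is a standard calculation with chiral differential
operators \cite{MSV}. Lemma 4 is a weak form of the known description of the
invariants of the nilpotent currents in a Wakimoto module (see
\cite{Frenkel,Sz}), and the induction resembles the use of transitivity for
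graded Lie algebras \cite{Tanaka}. The final twisting step is that of
\cite{Sz,FP}. The contribution of this paper is the argument that derives the
commutation relations from these ingredients, each of which is proved below.

Section 2 defines the currents. Section 3 proves their commutation relations
and equivariance, and section 4 gives the twisted formula. The general vertex
algebra identities that we use are stated in appendix A, and appendix B
contains an example.

\section{Definitions and conventions}

Let $\G$ be a complex simple Lie algebra with invariant scalar product
$\la\ ,\ \ra$, and let $K\in\C$. Choose $H\in\G$ such that $\ad_H$ is
diagonalizable with integer eigenvalues. Its eigenspaces $\G_m$ give the
decomposition $\G=\G_-+\G_0+\G_+$ according to the sign of the grade $m$. Let
$\tau$ be an automorphism of $\G$ of finite order $N$ with $\tau(H)=H$.

\subsection{Bases and polynomials}

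Take dual bases $\{L_\alpha\}\subset\G_-$, $\{U^\alpha\}\subset\G_+$ and dual
bases $\{D_k\}$, $\{D^k\}$ of $\G_0$, all made of joint eigenvectors of
$\ad_H$ and $\tau$. Repeated indices are summed. We write
\begin{equation}
\tau(L_\alpha)=e^{2\pi\mathrm{i}n_\alpha/N}L_\alpha,
\qquad n_\alpha\in\{0,\ldots,N-1\}.
\end{equation}
Regard $\G$ as a matrix Lie algebra through the adjoint representation, and put
$q=q^\alpha L_\alpha$, $g=e^q$ and $\pa_\alpha=\pa/\pa q^\alpha$. The entries of
$g^{\pm1}$ are polynomials in the $q^\alpha$. We have
$(\pa_\alpha g)g^{-1}=\Phi_\alpha^\beta L_\beta$, where $\Phi$ is the matrix of
$(e^{\ad_q}-1)/\ad_q$ on $\G_-$. Since $\ad_q$ is nilpotent, the inverse matrix
$\Psi$ is also polynomial, and $\Psi(0)=1$. For $Y\in\G$ define
\begin{equation}
u_Y^\alpha=\la U^\alpha,gYg^{-1}\ra,\qquad
d_Y^k=\la D^k,gYg^{-1}\ra,\qquad
\ell_{\alpha,Y}=\la g^{-1}\pa_\alpha g,Y\ra,
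\end{equation}
\begin{equation}
\Lambda_{\alpha,Y}
=(\pa_\alpha\Psi_\gamma^\beta)\,\Phi_\beta^\rho\,
\la[U^\gamma,L_\rho],gYg^{-1}\ra
=(\pa_\alpha\Psi_\gamma^\beta)(\pa_\beta u_Y^\gamma).
\label{Lam}
\end{equation}
The last equality holds because
$\pa_\beta(gYg^{-1})=\Phi_\beta^\rho[L_\rho,gYg^{-1}]$. For $Y=T_a$, these
polynomials are called ${\cal U}^\alpha_{\ a}$, ${\cal D}^k_{\ a}$,
$\Phi_\alpha^\beta{\cal L}_{\beta,a}$ and $\Lambda_{\alpha,a}$ in \cite{FP}.

The vector fields $e_\alpha=\Psi_\alpha^\beta\pa_\beta$ and
$V_Y=u_Y^\alpha e_\alpha$ satisfy $e_\alpha g=L_\alpha g$ and
$V_Yg=(gYg^{-1})_-\,g$, where the subscript denotes the component in $\G_-$. In
particular,
\begin{equation}
e_\alpha g=L_\alpha g,\qquad
V_Zg=gZ\quad(Z\in\G_-),\qquad
V_Xg=[g,X]\quad(X\in\G_0).
\label{vf}
\end{equation}
As $\Phi$ is invertible, a vector field is determined by its action on $g$.

\subsection{Free fields and Wakimoto currents}

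We use $\lambda$-brackets (appendix A) and write $\pa$ for the derivative of a
field. The affine vertex algebra $A=A(\G,K)$ is freely generated by currents
$J_Y$, linear in $Y\in\G$, with
\begin{equation}
\br{J_X}{\lambda}{J_Y}=J_{[X,Y]}+K\lambda\la X,Y\ra .
\label{aff}
\end{equation}
The vertex algebra $W=W(\G,K,H)$ is freely generated by fields $p(Z)$, $q(U)$,
$\jmath(X)$, linear in $Z\in\G_-$, $U\in\G_+$, $X\in\G_0$. Their non-zero
brackets are, up to skew-symmetry,
\begin{equation}
\br{q(U)}{\lambda}{p(Z)}=\la U,Z\ra,\qquad
\br{\jmath(X)}{\lambda}{\jmath(Y)}=\jmath([X,Y])+\lambda\kappa(X,Y),
\end{equation}
where
\begin{equation}
\kappa(X,Y)=K\la X,Y\ra+\tr_{\G_-}(\ad_X\ad_Y).
\label{kappa}
\end{equation}
Since $\G_+$ is dual to $\G_-$, this trace is half the difference of the
Killing forms of $\G$ and $\G_0$. Thus $\kappa$ is the level used in
\cite{dBF,FP}: it equals $K_0^0\la\ ,\ \ra$ on the centre and
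$K_0^i\la\ ,\ \ra$ on the $i$th simple factor of $\G_0$, with
$2K_0^0=2K+|\psi|^2h^\vee=2K_0^i+|\psi_i|^2h_i^\vee$ in terms of the respective
highest roots and dual Coxeter numbers.

Put $p_\alpha=p(L_\alpha)$, $q^\alpha=q(U^\alpha)$ and
$\jmath_k=\jmath(D_k)$. The $q^\alpha$ and their derivatives generate a
commutative subalgebra $\F\subset W$, which contains the polynomials of
subsection 2.1. For a polynomial vector field $\xi=\xi^\beta\pa_\beta$ we set
$\widehat\xi=-\no{p_\beta\,\xi^\beta}$. The Wakimoto currents of \cite{dBF} are
\begin{equation}
\J_Y=\widehat{V_Y}+\jmath_k\,d_Y^k
+K\ell_{\alpha,Y}\,\pa q^\alpha+\Lambda_{\alpha,Y}\,\pa q^\alpha .
\label{J}
\end{equation}

\section{The Wakimoto homomorphism and its equivariance}

\subsection{Symmetry and degree}

An automorphism $\sigma$ of $\G$ that fixes $H$ preserves the gradation,
$\la\ ,\ \ra$ and $\kappa$. Hence it induces automorphisms $\sigma_A$ of $A$
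and $\sigma_W$ of $W$, which act by $\sigma$ on the labels $Y,Z,U,X$ of the
generators.

\medskip\noindent
{\bf Lemma 1.} {\em We have $\sigma_W(\J_Y)=\J_{\sigma Y}$, and the same holds
for each term of (\ref{J}) separately.}

\medskip\noindent
{\em Proof.} The polynomials in (\ref{J}) are built from the Lie bracket and
the scalar product, so they are unchanged when $\sigma$ is applied to $Y$ and
to all basis vectors. Thus $\sigma_W(\J_Y)$ is the expression for
$\J_{\sigma Y}$ in the transformed bases. Every index is contracted, so no term
depends on the choice of dual bases. {\em Q.E.D.}

\medskip
The automorphisms $\sigma=t^{\ad_H}$, $t\in\C^*$, define a gradation of $W$,
which we call the {\em degree}. The $q^\alpha$ have positive degree, the
$p_\alpha$ have negative degree, and the $\jmath_k$ have degree zero. By
Lemma 1, each term of $\J_Y$ has degree $m$ if $Y\in\G_m$. For the same reason
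$\widehat{e_\alpha}$ has the degree of $p_\alpha$.

An element of $\F$ vanishes if its degree is negative, and is constant if its
degree is zero. For $m\leq0$ this removes the last two terms of (\ref{J}) and
gives $d_Y^k=\la D^k,Y\ra$. Therefore
\begin{equation}
\J_Z=\widehat{V_Z}\quad(Z\in\G_-),\qquad
\J_X=\widehat{V_X}+\jmath(X)\quad(X\in\G_0).
\label{low}
\end{equation}

\subsection{The factorized form of the currents}

{\bf Lemma 2.} {\em For polynomial vector fields $\xi,\eta$ and a polynomial
$f(q)$,}
\begin{align}
\br{\widehat\xi}{\lambda}{f}&=\xi f,\label{r1}\\
\no{\widehat\xi\,f}&=\widehat{f\xi}+(\pa\xi^\beta)(\pa_\beta f),\label{r2}\\
\br{\widehat\xi}{\lambda}{\widehat\eta}&=\widehat{[\xi,\eta]}
-\bigl((\lambda+\pa)\pa_\beta\xi^\alpha\bigr)(\pa_\alpha\eta^\beta).\label{r3}
\end{align}

\noindent
{\em Proof.} The Wick rule (\ref{wick}) gives
$\br{p_\beta}{\lambda}{f}=-\pa_\beta f$. Together with skew-symmetry it then
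gives $\br{f}{\lambda}{\widehat\xi}=-\xi f$ and
$\br{p_\beta}{\lambda}{\widehat\xi}=-\widehat{\pa_\beta\xi}$. The first of these
is equivalent to (\ref{r1}). Equation (\ref{r2}) is (\ref{assoc}) for
$(a,b,c)=(-p_\beta,\xi^\beta,f)$. One more use of the Wick rule yields
\[
\br{\widehat\xi}{\lambda}{\widehat\eta}
=-\no{\widehat{\pa_\beta\xi}\;\eta^\beta}-\no{p_\beta\,(\xi\eta^\beta)}
-\lambda(\pa_\beta\xi^\alpha)(\pa_\alpha\eta^\beta),
\]
and (\ref{r2}), applied to the first term, turns this into (\ref{r3}).
{\em Q.E.D.}

\medskip
By (\ref{r2}) and (\ref{Lam}), we have
$\no{\widehat{e_\alpha}\,u_Y^\alpha}
=\widehat{V_Y}+\Lambda_{\alpha,Y}\,\pa q^\alpha$. The quantum correction is
thereby absorbed, and (\ref{J}) becomes
\begin{equation}
\J_Y=\no{\widehat{e_\alpha}\,\la U^\alpha,gYg^{-1}\ra}
+\jmath_k\la D^k,gYg^{-1}\ra+K\la g^{-1}\pa g,Y\ra .
\label{fact}
\end{equation}

\noindent
{\bf Lemma 3.} {\em For $Z\in\G_-$ and any $Y\in\G$, we have
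$\br{\J_Z}{\lambda}{\J_Y}=\J_{[Z,Y]}+K\lambda\la Z,Y\ra$.}

\medskip\noindent
{\em Proof.} Take $Z$ homogeneous and recall that $\J_Z=\widehat{V_Z}$. Left and
right multiplications commute, so $[V_Z,e_\alpha]=0$ by (\ref{vf}). By
(\ref{r3}), $\br{\J_Z}{\lambda}{\widehat{e_\alpha}}$ then lies in $\F[\lambda]$.
It has negative degree, so it is zero. Also $\br{\J_Z}{\lambda}{\jmath_k}=0$.

By the Wick rule, $\br{\J_Z}{\lambda}{\cdot\,}$ therefore acts only on the
factors of (\ref{fact}) that belong to $\F$, and on $\F$ it is a derivation. It
sends $g$ to $gZ$ by (\ref{r1}), and hence $\pa g$ to $(\lambda+\pa)gZ$. It
follows that
\[
\br{\J_Z}{\lambda}{gYg^{-1}}=g[Z,Y]g^{-1},\qquad
\br{\J_Z}{\lambda}{g^{-1}\pa g}=[g^{-1}\pa g,Z]+\lambda Z .
\]
Insert these in (\ref{fact}) and use the invariance of the scalar product.
{\em Q.E.D.}

\subsection{The commutation relations}

{\bf Lemma 4.} {\em If $v\in W$ has positive degree and
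$\br{\J_Z}{\lambda}{v}=0$ for all $Z\in\G_-$, then $v=0$.}

\medskip\noindent
{\em Proof.} Give $q^\alpha$, $p_\alpha$, $\jmath_k$ the {\em charges} $1$,
$-1$, $0$. This is a second gradation of $W$, compatible with the degree. Since
$V_{L_\alpha}=\pa_\alpha$ at $q=0$, the current $\J_{L_\alpha}$ is $-p_\alpha$
plus terms of charge at least $0$. If $v\neq0$, its non-zero component $v_0$ of
lowest charge thus satisfies $p_\alpha[n]v_0=0$ for all $\alpha$ and all
$n\geq0$.

As a vector space, $W$ is the polynomial ring in the $q^\alpha[-n-1]$ and
$p_\alpha[-n-1]$, $n\geq0$, tensored with the vacuum module of the $\jmath_k$.
On it $p_\alpha[n]$ acts as $-\pa/\pa q^\alpha[-n-1]$. So $v_0$ contains no
$q$, and its degree cannot be positive. {\em Q.E.D.}

\medskip\noindent
{\bf Proposition 1.} {\em The currents $\J_Y$ satisfy (\ref{aff}). Hence
$J_Y\mapsto\J_Y$ defines a vertex algebra homomorphism $\W_H:A\to W$.}

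\medskip\noindent
{\em Proof.} For $X\in\G_m$ and $Y\in\G_n$ put
\[
E_\mu(X,Y)=\br{\J_X}{\mu}{\J_Y}-\J_{[X,Y]}-K\mu\la X,Y\ra .
\]
If $m<0$ or $n<0$, this vanishes by Lemma 3 and skew-symmetry.

Let $m=n=0$. By (\ref{vf}), $V_X$ is the linear vector field $q\mapsto[q,X]$.
Thus $[V_X,V_Y]=V_{[X,Y]}$, and (\ref{r3}) reads
\[
\br{\widehat{V_X}}{\mu}{\widehat{V_Y}}
=\widehat{V_{[X,Y]}}-\mu\,\tr_{\G_-}(\ad_X\ad_Y).
\]
By (\ref{low}) and (\ref{kappa}), we get $E_\mu(X,Y)=0$.

In the remaining cases $m+n>0$, and we use induction on $m+n$. For
$Z\in\G_-$, the Jacobi identity (\ref{jac}) and Lemma 3 give
\begin{align*}
\br{\J_Z}{\lambda}{E_\mu(X,Y)}
&=\br{\J_{[Z,X]}}{\lambda+\mu}{\J_Y}+\br{\J_X}{\mu}{\J_{[Z,Y]}}
-\J_{[Z,[X,Y]]}-K\lambda\la Z,[X,Y]\ra\\
&=E_{\lambda+\mu}([Z,X],Y)+E_\mu(X,[Z,Y]).
\end{align*}
The second equality uses the Jacobi identity of $\G$ and
$\la[Z,X],Y\ra=-\la X,[Z,Y]\ra=\la Z,[X,Y]\ra$. Bracketing with $Z$ lowers the
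grade, so both terms on the last line vanish by induction or by the previous
cases. Every coefficient of the polynomial $E_\mu(X,Y)$ has degree $m+n>0$, and
is therefore zero by Lemma 4. {\em Q.E.D.}

\medskip\noindent
{\bf Proposition 2.} {\em We have $\tau_W\circ\W_H=\W_H\circ\tau_A$.}

\medskip\noindent
{\em Proof.} By Lemma 1, the two homomorphisms agree on the generators.
{\em Q.E.D.}

\section{Realizations of the twisted current algebras}

Let $R:\phi\mapsto\tilde\phi(z)$ be a $\tau_W$-twisted module of $W$, as defined
in appendix A. Suppose that $\tau_W\phi=e^{2\pi\mathrm{i}r}\phi$ with
$0\leq r<1$. The normal ordering of twisted fields is
\begin{equation}
\no{\tilde\phi\,\tilde\psi}=(\tilde\phi-\tilde\phi_-)\tilde\psi
+\tilde\psi\,\tilde\phi_-,\qquad
\tilde\phi_-(z)=\sum_{n\geq0}\tilde\phi[r+n]z^{-r-n-1}.
\end{equation}
If $\br{\phi}{\lambda}{\psi}=\chi$ is independent of $\lambda$, then the defining
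identity (\ref{bor}) with $(l,m)=(-1,0)$, divided by $z^r$, says that
\begin{equation}
R(\no{\phi\psi})=\no{\tilde\phi\,\tilde\psi}-r\,z^{-1}\tilde\chi .
\label{tw}
\end{equation}
If $\chi=0$, then $\tilde\phi$ and $\tilde\psi$ commute, by (\ref{bor}) with
$l=0$, and the right side of (\ref{tw}) is their ordinary product. Taking
$(l,m)=(-2,0)$ and $\psi=1$ in (\ref{bor}) gives
$R(\pa\phi)=\pa_z\tilde\phi$. In particular, for a polynomial $f(q)$ the field
$\tilde f$ is obtained by substituting $\tilde q^\alpha(z)$ for $q^\alpha$.

\medskip\noindent
{\bf Proposition 3.} {\em Let $\tau$ be an automorphism of $\G$ of order $N$
with $\tau(H)=H$, and let $R$ be any $\tau_W$-twisted module of $W(\G,K,H)$.
Then $R\circ\W_H$ is a $\tau_A$-twisted module of $A(\G,K)$. Its currents are
\begin{equation}
J_Y^\tau(z)=-\no{\tilde p_\beta\,
\bigl(\tilde\Psi_\alpha^\beta\,\tilde u_Y^\alpha\bigr)}
+z^{-1}\tilde\Theta_Y+\tilde\jmath_k\,\tilde d_Y^k
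+\bigl(K\tilde\ell_{\alpha,Y}+\tilde\Lambda_{\alpha,Y}\bigr)
\pa_z\tilde q^\alpha ,
\label{main}
\end{equation}
where
\begin{equation}
\Theta_Y=-\sum_\beta\frac{n_\beta}{N}\,
\pa_\beta\bigl(\Psi_\alpha^\beta u_Y^\alpha\bigr).
\end{equation}}

\noindent
{\em Proof.} By Propositions 1 and 2, $\W_H$ preserves the vacuum and all the
products $\phi[n]\psi$, and it maps each eigenspace of $\tau_A$ into the
eigenspace of $\tau_W$ with the same eigenvalue. The axioms of a twisted module
therefore pass from $R$ to $R\circ\W_H$.

Now apply $R$ to (\ref{J}). The last three terms are products of commuting
fields, so they keep their form. For the first term, use (\ref{tw}) for each
$\beta$ with $\phi=p_\beta$ and $\psi=\Psi_\alpha^\beta u_Y^\alpha$. Here
$r=n_\beta/N$ and $\chi=-\pa_\beta\psi$, which produces $z^{-1}\tilde\Theta_Y$.
{\em Q.E.D.}

\medskip
By (\ref{bor}) with $l=0$, the modes of the currents (\ref{main}) obey the
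twisted affine relations
\begin{equation}
[J_X^\tau[m],J_Y^\tau[n]]=J^\tau_{[X,Y]}[m+n]+Km\la X,Y\ra\delta_{m,-n},
\end{equation}
where $X,Y$ are eigenvectors of $\tau$ with eigenvalues $e^{2\pi\mathrm{i}m}$ and
$e^{2\pi\mathrm{i}n}$.

\section{Concluding remarks}

We have obtained the twisted Wakimoto currents of \cite{FP} for every
compatible pair $(\tau,H)$ and every level, the critical one included. The
proof makes no use of roots or Serre relations. Even the classical relation
$[V_X,V_Y]=V_{[X,Y]}$ was needed only on $\G_0$, where the vector fields are
linear.

The argument also shows where each quantum correction comes from. The term
$\Lambda$ is the failure of associativity in (\ref{r2}), the shift of the level
is the trace in (\ref{kappa}), and $\Theta$ is the last term of (\ref{tw}).

\appendix

\section{Vertex algebra identities}

We identify a state $a$ with its field $a(z)=\sum_na[n]z^{-n-1}$, and write
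$\no{ab}=a[-1]b$, $\pa a=a[-2]1$ and
$\br{a}{\lambda}{b}=\sum_{n\geq0}\lambda^n\,a[n]b/n!$. The following identities
hold in every vertex algebra \cite{Kac,BK}:
\begin{gather}
\br{a}{\lambda}{\pa b}=(\lambda+\pa)\br{a}{\lambda}{b},\qquad
\br{b}{\lambda}{a}=-\br{a}{-\lambda-\pa}{b},\\
\br{a}{\lambda}{\br{b}{\mu}{c}}
=\br{\br{a}{\lambda}{b}}{\lambda+\mu}{c}
+\br{b}{\mu}{\br{a}{\lambda}{c}},\label{jac}\\
\br{a}{\lambda}{\no{bc}}
=\no{\br{a}{\lambda}{b}\,c}+\no{b\,\br{a}{\lambda}{c}}
+\int_0^\lambda\br{\br{a}{\lambda}{b}}{\mu}{c}\,d\mu,\label{wick}\\
\no{(\no{ab})\,c}-\no{a\,(\no{bc})}
=\sum_{n\geq0}\frac{\no{(\pa^{n+1}a)(b[n]c)}
+\no{(\pa^{n+1}b)(a[n]c)}}{(n+1)!}.\label{assoc}
\end{gather}

Let $\sigma$ be an automorphism of a vertex algebra with $\sigma^N=1$. A
$\sigma$-twisted module \cite{Li} is a vector space $M$ with a linear map
$R:\phi\mapsto\tilde\phi(z)=\sum_{n\in\frac1N\Z}\tilde\phi[n]z^{-n-1}$, where
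$\tilde\phi[n]\in\mathrm{End}(M)$ kills any given vector for large $n$, and
$R(1)=\mathrm{id}_M$. If $\sigma\phi=e^{2\pi\mathrm{i}r}\phi$ with $0\leq r<1$,
one requires that only modes with $n\in r+\Z$ occur, and that for all $\psi$ and
all $l,m\in\Z$
\begin{multline}
\sum_{n\geq0}(-1)^n\binom{l}{n}
\Bigl(z^n\,\tilde\phi[r+m+l-n]\,\tilde\psi(z)
-(-1)^lz^{l-n}\,\tilde\psi(z)\,\tilde\phi[r+m+n]\Bigr)\\
=\sum_{n\geq0}\binom{r+m}{n}z^{r+m-n}\,R(\phi[l+n]\psi)(z).
\label{bor}
\end{multline}

\section{An example: $\G=sl_3$}

Take $\la X,Y\ra=\tr(XY)$, $H=\mathrm{diag}(1,0,-1)$ and
$\tau=\exp(\frac{2\pi\mathrm{i}}{3}\ad_H)$. For
$(L_1,L_2,L_3)=(E_{21},E_{32},E_{31})$ we have $(n_1,n_2,n_3)=(2,2,1)$ and
\[
e_1=\pa_1-\tfrac12q^2\pa_3,\qquad e_2=\pa_2+\tfrac12q^1\pa_3,\qquad e_3=\pa_3 .
\]
For $Y=E_{12}$ one finds $u_Y^1=-(q^1)^2$, $u_Y^2=q^3+\frac12q^1q^2$ and
$u_Y^3=-q^1u_Y^2$, so that
\[
V_Y=-(q^1)^2\pa_1+\bigl(q^3+\tfrac12q^1q^2\bigr)\pa_2
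+\bigl(\tfrac14(q^1)^2q^2-\tfrac12q^1q^3\bigr)\pa_3 .
\]
The two corrections are $\Lambda_{\alpha,Y}\,\pa q^\alpha=\frac12\pa q^1$ and
$\Theta_Y=\frac76q^1$. Formula (\ref{main}) becomes
\[
J_Y^\tau=-\no{\tilde p_\beta\,\tilde V_Y^\beta}
-\tilde q^1\,\tilde\jmath(E_{11}-E_{22})
+\bigl(K+\tfrac12\bigr)\pa_z\tilde q^1+\tfrac76z^{-1}\tilde q^1 .
\]

\end{document}
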